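\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Rey}{\mathbf{Re}}
\newcommand{\Wi}{\mathbf{Wi}}
\newcommand{\St}{\boldsymbol{\tau}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\fric}{\langle f\rangle}
\newcommand{\diss}{\langle\varepsilon^\nu\rangle}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Sharp drag laws for grafted polymers]{Sharp inviscid limits and drag laws for the Navier--Stokes equations with wall-grafted polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
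Drivas and La modeled a polymer-coated wall by a dynamic boundary condition for the Navier--Stokes equations. For smooth planar flows and a Hookean closure, they proved convergence to Euler at the rate $\Rey^{-1/2}$, and bounds of order $\Rey^{-1}$ for drag and dissipation on finite time intervals. We treat two and three dimensions, and also the underlying kinetic model with nonlinear springs, including FENE. Weak solutions exist globally and are unique in the plane. If $\beta$ is the total wall friction, the rate of convergence to a strong Euler solution is $\min\{\beta\Rey^{-3/4},(\beta/\Rey)^{1/2}\}$. This is optimal for every size of $\beta$. In particular, for initially stretched polymers, the inviscid limit fails at the critical scale $\beta\sim\Rey$. In the plane, for bounded $\beta$, the dissipation is of order $\Rey^{-1}$ if and only if the initial velocity is in $H^1$. In three-dimensional pipes, the infinite-time friction factor of every weak solution lies between two explicit multiples of $\Rey^{-1}$.
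\end{abstract}

\maketitle

\section{Introduction}

Anchoring polymer chains to a wall is one way to lower the friction that the wall exerts on a fast flow. Drivas and La \cite{DL} proposed a model of such a coating in which the polymers act only through the boundary condition. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$ and outer normal $n$. In dimensionless variables, with $\nu=1/\Rey\in(0,1]$, the model is
\begin{align}
\partial_tu^\nu+u^\nu\cdot\nabla u^\nu&=-\nabla p^\nu+\nu\Delta u^\nu+f_b,\quad \nabla\cdot u^\nu=0,\quad u^\nu|_{t=0}=u_0&&\text{in }\Omega,\label{NS}\\
u^\nu\cdot n&=0,\quad (2D(u^\nu)n)_\tau=-\F[u^\nu],\quad \F[v]:=av+s[v]&&\text{on }\Gamma.\label{BC}
\end{align}
Here $D$ is the symmetric gradient and the subscript $\tau$ denotes the tangential part. The polymer stress $s[v]$ at a point of the wall depends on the history of the slip velocity $v$ at that point. It is given either by a kinetic law (K), recalled in \S\ref{sec:laws}, or by the Hookean closure
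\begin{equation}\tag{H}
\Wi\,\partial_ts+s=bv,\qquad s|_{t=0}=s_0 .
\end{equation}
The coefficients are
\[
a=\frac\alpha2,\qquad b=\frac{\alpha\,\Rey\,\Wi}{\St},\qquad\text{and we set}\qquad\beta:=1+a+b,
\]
where $\alpha>0$ is the ratio of the domain size to the polymer size, $\Wi>0$ is the Weissenberg number, and $\St>0$ is the relative stress strength. Drag and dissipation are measured by
\[
\fric=\nu\fint_0^T\!\!\fint_\Gamma\partial_nu^\nu,\qquad \diss=\nu\fint_0^T\!\!\fint_\Omega|\nabla u^\nu|^2 .
\]

The main theorem of \cite{DL} concerns (H) with $d=2$, initial vorticity in $H^2$, bounded $\beta$ and fixed $T$. It gives a global strong solution, convergence to Euler in $C([0,T];L^2)$ at the rate $\Rey^{-1/2}$, and $|\fric|+\diss=O(\Rey^{-1})$. A remark there indicates the rate $(\beta/\Rey)^{1/2}$ for growing $\beta$, and another notes that the inviscid limit extends to $d=3$ as long as the viscous solution is also strong. Higher dimensions and non-Hookean springs are listed among the open directions.

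The following statement collects Theorems \ref{thm:exist}--\ref{thm:pipe} below.

\begin{thm*}
Let the wall law be \textup{(H)} or \textup{(K)}, under assumptions $(A_1)$--$(A_2)$ of \S\ref{sec:laws}, and let $f_b$ be smooth.
\begin{enumerate}
\item Every initial velocity of finite energy gives rise to a global weak solution. It is unique if $d=2$.
\item Let $d=2$ and let $\beta$ be bounded. Then $\diss=O(\Rey^{-1})$ if and only if $u_0\in H^1$, and in that case $\fric=O(\Rey^{-1})$.
\item Let $u$ be a strong Euler solution on $[0,T]$ with the same data. For all values of the parameters, every weak solution satisfies
\[
\sup_{[0,T]}\|u^\nu-u\|_{L^2}\le C\varrho,\qquad
\Big|\diss-\frac1\Rey\fint_0^T\!\!\fint_\Omega|\nabla u|^2\Big|\le C\varrho^2,\qquad|\fric|\le\frac{C\beta}\Rey,
\]
where
\begin{equation}\label{rho}
\varrho:=\min\big\{\beta\,\Rey^{-3/4},\ (\beta/\Rey)^{1/2}\big\}.
\end{equation}
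For every $\beta\ge3$ there are solutions for \textup{(H)} in the disk with $\sup\|u^\nu-u\|_{L^2}\ge c\varrho$ and $\diss\ge c\varrho^2$. Thus $\beta=o(\Rey)$ suffices for the inviscid limit, $\beta=O(\Rey^{1/4})$ suffices for $\diss=O(\Rey^{-1})$, and neither condition can be weakened.
\item In a periodic pipe driven by a constant pressure gradient, the infinite-time Darcy friction factor $f_D$ of every weak solution is comparable to the inverse of the bulk Reynolds number $\Rey_b$. For \textup{(H)} in a circular pipe of unit diameter,
\[
\frac{64}{1+8/(a+b)}\le f_D\,\Rey_b\le8(a+b).
\]
\end{enumerate}
\end{thm*}

For a fixed wall law we prove more. The rate is exactly $\Rey^{-3/4}$ for \emph{every} strong Euler flow that violates the wall law, and $\Rey\fric$ has an explicit limit. The examples in (3) need one qualification. For $\beta\le\Rey^{1/2}$ they can be taken with the initial stress prescribed in \cite{DL}. For larger $\beta$ they start from stretched polymers, and the lower bound is reached in an initial layer; see Remark \ref{rem:critical}.

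The closest earlier work, apart from \cite{DL}, concerns the Navier condition, which is the case $s\equiv0$. For fixed $a$, Iftimie and Planas \cite{IP} proved convergence of weak solutions, and the rate $\nu^{3/4}$ was obtained with boundary layer correctors by Iftimie and Sueur \cite{IS} and by Gie and Kelliher \cite{GK}. Our upper bound uses a relative energy and a trace inequality instead of a corrector, as Xiao and Xin \cite{XX} do.\footnote{The arXiv version of \cite{XX} states the rate $\nu^{1-\sigma/2}$ for every $\sigma>0$. The $H^\sigma$ trace estimate used there requires $\sigma>1/2$. The proof of Theorem \ref{thm:rate}(b), which also applies when $s\equiv0$, shows that the exponent $3/4$ cannot be exceeded in general.} For $a=\nu^{-\gamma}$ with $\gamma<1$, Paddick \cite{P} proved the rate $\nu^{(1-\gamma)/2}$, which is the second entry of \eqref{rho}. At $\gamma=1$, convergence is known for analytic data and short times \cite{N}.

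For rough planar data and the Navier condition, uniform vorticity bounds were proved in $L^\infty$ in \cite{CMR} and in $L^p$, $p>2$, in \cite{LNP}. Demmel \cite{De} recently reached all $p>1$, with strong convergence of vorticity and slowly growing $a$. On simply connected domains, his theorem contains the ``if'' part of (2) for $s\equiv0$. The weight in our Lemma \ref{lem:vort} also appears in his work, together with a pointwise bound on the normal velocity. Our wall vorticity is only known to be square integrable in space and time, so we replace that bound by a scale-invariant integral estimate.

Part (4) should be compared with the no-slip channel, where the upper bounds of \cite{CD,RRT} on the friction factor do not decay as $\Rey\to\infty$.

\section{The wall laws and their energetics}

We write $\Gamma_t=(0,t)\times\Gamma$. The norms of $L^2(\Omega)$, $L^2(\Gamma)$, $L^2(\Gamma_t)$ and $L^2(0,t)$ are $\|\cdot\|$, $\|\cdot\|_\Gamma$, $\|\cdot\|_{\Gamma_t}$ and $|\cdot|_t$. We put $z(x)=\operatorname{dist}(x,\Gamma)$ and $\Omega_\delta=\{z<\delta\}$. The shape operator of $\Gamma$ is $\kappa=\nabla n$, and $\tau=n^\perp$ is the unit tangent when $d=2$.

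\subsection{The kinetic law and the assumptions}\label{sec:laws}

Let $U$ be a spring potential on the ball $B_r\subset\R^d$, $0<r\le\infty$. At a point $x\in\Gamma$, given a tangential history $v\in L^2(0,T)$, set
\begin{equation}\tag{K}
dX=\Big(\alpha|X\cdot n|\,v-\frac{\nabla U(X)}{\Wi}\Big)dt+\sqrt{\frac2\Wi}\,dW,\qquad
s[v]=\frac b{\alpha\Wi}\,\E\big[|X\cdot n|\,(\nabla U(X))_\tau\big].
\end{equation}
Folding $X$ across the tangent plane gives the reflected dumbbell process of \cite[\S2]{DL}, and $s$ is its Kramers stress. (The spring constant is kept in $U$ rather than in $\Wi$.) We treat (H) and (K) as separate models. Let $\mu$ be the probability measure proportional to $e^{-U}dm$. Throughout the paper we assume the following.

\begin{itemize}
\item[$(A_1)$] \emph{Spring potential.} $U\in C^2(B_r)$ is radial and nonnegative, $U\to\infty$ as $|m|\to r$, and for some $c,C>0$ and $\theta<1$,
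\[
m\cdot\nabla U\ge c|m|^2-C,\qquad\Delta U\le\theta|\nabla U|^2+C .
\]
\item[$(A_2)$] \emph{Initial state of the polymers.} There is a constant $K$ such that, for (H),
\[
\|s_0\|_{L^\infty(\Gamma)}\le K\big(1+a+b(1+\Wi)^{-1/2}\big).
\]
For (K), $X_0$ has law $g_0(x,\cdot)\mu$, where $g_0$ is measurable, $g_0\le K$, and $\int g_0\log g_0\,d\mu\le K\alpha^2\Wi$.
\end{itemize}

\begin{rem}
Assumption $(A_1)$ holds for $U=H|m|^{2k}$ with $k\ge1$, $H>0$, and for the FENE potential $U=-H\log(1-|m|^2)$ with $H>1$. For fixed parameters, $(A_2)$ only says that $s_0$ or $g_0$ is bounded. It holds uniformly in the parameters for $g_0=1$. If $u_0\in C^1(\overline\Omega)$, it also holds uniformly for the \emph{prepared} stress $s_0=-(2D(u_0)n+au_0)_\tau$, which is the choice made in \cite{DL}.
\end{rem}

Unless we say otherwise, constants may depend on $\Omega,T,K,U$, on the data and on the Euler solution, but not on $\Rey,a,b,\Wi$.

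\subsection{Energetics}

The following proposition contains all that we use about the kinetic law.

\begin{prop}\label{prop:wall}
For both laws, almost every $x\in\Gamma$ and all tangential $v,\tilde v\in L^2_{\rm loc}[0,\infty)$, one has
\begin{equation}\label{passive}
\int_0^tv\cdot s[v]\ge\frac{|s[v]|_t^2}{m_2b}-E_0\qquad\text{for all }t>0 .
\end{equation}
Here $m_2=1$ for \textup{(H)}, $m_2=m_2(U,K)$ for \textup{(K)}, and $E_0<\infty$ is independent of $x,t,v$. Moreover, for $t\le T$,
\begin{gather}
\int_0^tv\cdot\F[v]\ge\frac c\beta|\F[v]|_t^2-|v|_t^2-C\beta,\label{coercive}\\
|\F[v]|_t\le C\beta(1+|v|_t),\label{gain}\\
|\F[v]-\F[\tilde v]|_t\le C_*(1+|v|_t+|\tilde v|_t)\,|v-\tilde v|_t,\label{lip}
\end{gather}
where $C_*$ may also depend on $a,b,\Wi$.
\end{prop}

For (K) we obtain \eqref{passive} by comparing the process with a time-reversed one. The link between dissipated work and time reversal is familiar from nonequilibrium statistical mechanics \cite{LS}.

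\begin{proof}
Inequality \eqref{gain} follows from \eqref{coercive} by Young's inequality, so we prove the other three.

\step{Step 1: The Hookean closure.}
Multiplying (H) by $s$ gives
\begin{equation}\label{Hid}
|s|_t^2+\tfrac12\Wi|s(t)|^2=b\int_0^tv\cdot s+\tfrac12\Wi|s_0|^2,
\end{equation}
which implies \eqref{passive}. Applied to a difference of solutions, it implies \eqref{lip}.

Split $s_0=s_0'+s_0''$ with $|s_0'|\le Kb(1+\Wi)^{-1/2}$ and $|s_0''|\le K(1+a)$. Then $s=s'+s''$, where $s'$ solves (H) with datum $s_0'$ and $s''=e^{-t/\Wi}s_0''$. Apply \eqref{Hid} to $s'$, and use $2|v\cdot s''|\le(1+a)|v|^2+|s''|^2/(1+a)$ and $|s''|_t^2\le C(1+a)^2$. This gives
\[
\int_0^tv\cdot\F[v]+|v|_t^2+C\beta\ge\frac12\Big(a|v|_t^2+\frac{|s'|_t^2}b+\frac{|s''|_t^2}{1+a}\Big)\ge\frac{|\F[v]|_t^2}{4\beta},
\]
which is \eqref{coercive}.

\step{Step 2: Moments for the kinetic law.}
Measure time in units of $\Wi$ and absorb the factor $\alpha\Wi$ into $v$. With $\xi=X\cdot n$, we have to study
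\[
dX=(|\xi|v-\nabla U)\,dt+\sqrt2\,dW,\qquad\Sigma[v]=\E\big[|\xi|(\nabla U)_\tau\big].
\]
The drift is locally Lipschitz in $X$, with a constant integrable in time, so there is a unique solution up to the exit time from $B_r$. Let $\mathcal L$ be the generator. Since $U$ is radial, $(A_1)$ gives $\xi\,\partial_nU\ge c\xi^2-C$. Since $v\cdot n=0$,
\[
\mathcal L\xi^2\le C-2c\xi^2,\qquad\mathcal L\xi^4\le C,
\]
with constants independent of $v$. For $\Psi=(1+\xi^2)U$, the second inequality of $(A_1)$ and Young's inequality give
\begin{align*}
\mathcal L\Psi&=(1+\xi^2)\big(|\xi|v\cdot\nabla U-|\nabla U|^2+\Delta U\big)+U\mathcal L\xi^2+4\xi\,\partial_nU\\
&\le-\tfrac{1-\theta}2(1+\xi^2)|\nabla U|^2+C(1+\xi^4)(1+|v|^2)+C\Psi .
\end{align*}
The initial means of $\xi^4$ and $\Psi$ are finite, because $g_0\le K$ and $U\ge c'|m|^2-C$. Apply It\^o's formula, stopped when $U(X)$ reaches a large level, and Gr\"onwall's inequality. The stopped mean of $\Psi$ is bounded independently of the level, so $X$ never leaves $B_r$. Letting the level tend to infinity,
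\begin{equation}\label{moments}
\sup_{t\ge0}\E\xi_t^2\le m_2(U,K),\qquad\E\int_0^t\xi^2|\nabla U|^2\le Ce^{Ct}(1+|v|_t^2).
\end{equation}
In particular $\Sigma[v]\in L^2(0,t)$.

\step{Step 3: Continuity.}
Let $P^v$ be the law of $X$ on $[0,t]$. The integral $\int_0^t\xi^2|v-\tilde v|^2$ is finite along every continuous path, and neither process explodes. By Girsanov's theorem \cite[Ch.~7]{LiS}, $P^v$ and $P^{\tilde v}$ are equivalent, and the relative entropy of the first with respect to the second is $\frac14\E\int_0^t\xi^2|v-\tilde v|^2$. Let $p,\tilde p$ be the densities of the two marginals at time $t$ with respect to a common measure. Relative entropy decreases under projection and dominates $\int(\sqrt p-\sqrt{\tilde p})^2$. By the Cauchy--Schwarz inequality,
\[
|\Sigma[v](t)-\Sigma[\tilde v](t)|^2\le\frac{m_2}2\,|v-\tilde v|_t^2\int\xi^2|\nabla U|^2(p+\tilde p).
\]
Integrating in time and using \eqref{moments} proves \eqref{lip}.

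\step{Step 4: Dissipated work.}
Let $Q$ be the law on $[0,t]$ of the process with $v=0$ and $X_0\sim\mu$. This stationary gradient diffusion is invariant under time reversal. Let $y$ be a smooth tangential history, and put $F=|\xi|v$, $G=|\xi|y$. Let $\tilde P$ be the image under time reversal of the law of the process driven by $y(t-\cdot)$ and started from $\mu$. Then
\begin{align*}
\log\frac{dP^v}{dQ}&=\log g_0(X_0)+\frac12\int_0^tF\cdot(dX+\nabla U\,dt')-\frac14\int_0^t|F|^2,\\
\log\frac{d\tilde P}{dQ}&=\frac12\int_0^tG\cdot(-dX+\nabla U\,dt')-\frac14\int_0^t|G|^2 .
\end{align*}
To obtain the second formula, note that reversal turns the left Riemann sums of $\int G\cdot dX$ into minus the right ones. The difference between right and left sums converges to the covariation of $G$ and $X$. This vanishes, since $y$ is tangential and the martingale part of $|\xi|$ is driven by $W\cdot n$.

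Take expectations under $P^v$. With $S_0=\int g_0\log g_0\,d\mu$,
\[
0\le\E\log\frac{dP^v}{d\tilde P}=S_0+\E\int_0^t\Big(\frac14|F+G|^2-G\cdot\nabla U\Big)\le S_0+\frac{m_2}4|v+y|_t^2-\int_0^ty\cdot\Sigma[v].
\]
By density the last expression is nonnegative for all tangential $y\in L^2(0,t)$. The choice $y=-v+2\Sigma[v]/m_2$ gives $|\Sigma[v]|_t^2/m_2\le\int_0^tv\cdot\Sigma[v]+S_0$. In the original variables this is \eqref{passive}, with last term $bS_0/(\alpha^2\Wi)\le Kb=:E_0$. For either law, \eqref{passive} and the Cauchy--Schwarz inequality give
\begin{equation}\label{passive2}
\int_0^tv\cdot\F[v]\ge\frac{|\F[v]|_t^2}{a+m_2b}-E_0\qquad\text{for all }t>0 .
\end{equation}
For (K) this implies \eqref{coercive}.
\end{proof}

\subsection{Weak formulation}

Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields tangent to $\Gamma$, and let $H^k_\sigma=L^2_\sigma\cap H^k$. A \emph{weak solution} is a field $u^\nu\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma)$ with $u^\nu(0)=u_0$ such that, for all $t\le T$ and $\phi\in C^1([0,T];L^2_\sigma)\cap C([0,T];H^1_\sigma)$,
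\begin{gather}
\int_\Omega u^\nu\cdot\phi\,\Big|_0^t=\int_0^t\!\!\int_\Omega\big(u^\nu\cdot(\partial_t\phi+u^\nu\cdot\nabla\phi)-2\nu D(u^\nu):D(\phi)+f_b\cdot\phi\big)-\nu\int_{\Gamma_t}\F[u^\nu]\cdot\phi,\label{weak}\\
\frac12\|u^\nu(t)\|^2+2\nu\int_0^t\|D(u^\nu)\|^2+\nu\int_{\Gamma_t}\F[u^\nu]\cdot u^\nu\le\frac12\|u_0\|^2+\int_0^t\!\!\int_\Omega f_b\cdot u^\nu .\label{energy}
\end{gather}
By \eqref{gain}, \eqref{lip} and dominated convergence, $\F$ is continuous on the tangential fields in $L^2(\Gamma_T)$. We shall often use that, for $w\in H^1_\sigma$,
\begin{equation}\label{korn}
\|w\|_\Gamma^2\le C\|w\|\|w\|_{H^1},\qquad2\|D(w)\|^2=\|\nabla w\|^2-\int_\Gamma w\cdot\kappa w\ge\tfrac12\|w\|_{H^1}^2-C\|w\|^2 .
\end{equation}
If $w\in H^1_\sigma$ is smooth, then $(\partial_nw)_\tau=(2D(w)n)_\tau+\kappa w$ and $n\cdot\partial_nw=-\operatorname{div}_\Gamma w$ on $\Gamma$. Also $-\int_\Gamma(\operatorname{div}_\Gamma w)\,n=\int_\Gamma\kappa w$. Hence smooth solutions satisfy
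\begin{equation}\label{fdef}
\fric=\nu\fint_0^T\!\!\fint_\Gamma\big(2\kappa u^\nu-\F[u^\nu]\big),
\end{equation}
and we take this as the definition of $\fric$ for weak solutions.

\section{Global solutions and the optimal class of data in $2d$}

\begin{thm}[Global Solutions]\label{thm:exist}
Let $d\in\{2,3\}$. Let $\Omega$ be a smooth bounded domain, or a periodic pipe $\mathbb T\times S$ whose section $S\subset\R^{d-1}$ is a smooth bounded domain. For $u_0\in L^2_\sigma$ and $f_b\in L^2_{\rm loc}([0,\infty);L^2)$ there is a weak solution on $[0,\infty)$. If $d=2$, it is unique and continuous in $L^2$.
\end{thm}

\begin{thm}[Laminar Dissipation]\label{thm:H1}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $u_0\in L^2_\sigma$ and $f_b\in L^2(0,T;H^1)$. Suppose that $\beta\le\beta_0$.
\begin{enumerate}
\item[(a)] If $u_0\in H^1$, then $\diss+|\fric|\le C(\beta_0)\Rey^{-1}$. Every sequence $\nu\to0$ has a subsequence along which $u^\nu$ converges in $C([0,T];L^2)$ to a weak Euler solution.
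\item[(b)] If $u_0\notin H^1$, then $\Rey\,\diss\to\infty$ as $\Rey\to\infty$.
\end{enumerate}
\end{thm}

\subsection{A priori estimates}

\begin{lemma}[Energy]\label{lem:energy}
Every weak solution satisfies
\[
\sup_{[0,T]}\|u^\nu\|^2+\nu\int_0^T\|u^\nu\|_{H^1}^2\le C(1+\beta\nu).
\]
\end{lemma}

\begin{proof}
By \eqref{coercive}, the wall term in \eqref{energy} is at least $-\nu\|u^\nu\|_{\Gamma_t}^2-C\beta\nu$. Now use \eqref{korn} and Gr\"onwall's inequality.
\end{proof}

For $d=2$, smooth fields $w\in H^1_\sigma$ satisfy $\curl w=(2D(w)n+2\kappa w)\cdot\tau$ on $\Gamma$ \cite[Lemma 2.1]{CMR}. The wall vorticity of a weak solution is therefore
\[
g:=(2\kappa u^\nu-\F[u^\nu])\cdot\tau\in L^2(\Gamma_T).
\]
We have no pointwise bound on $g$, so we cannot use the maximum principle as in \cite{DL,LNP}. The next estimate takes its place.

\begin{lemma}[Enstrophy]\label{lem:vort}
Let $\Omega\subset\R^2$, $u_0\in H^1_\sigma$, $f_b\in L^2(0,T;H^1)$, and
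\[
N(t)=1+\|\curl u_0\|+\sup_{[0,t]}\|u^\nu\|+\int_0^t\|\curl f_b\|+\|g\|_{\Gamma_t}^2 .
\]
There is $C=C(\Omega)$ such that, for $0\le t'\le t\le T$,
\begin{equation}\label{enstrophy}
\int_{t'}^t\|u^\nu\|_{H^1}^2\le C\big(N(t)^2(t-t')+\nu\big).
\end{equation}
Moreover, $u^\nu(t)$ lies within $L^2$-distance $C\nu$ of the ball of radius $CN(t)$ in $H^1_\sigma$.
\end{lemma}

\begin{proof}
We first reduce to smooth solutions. Regard $g$ as given. Then $u^\nu$ solves the Navier--Stokes equations with wall stress $2\kappa u^\nu-g\tau$, that is, with $\omega:=\curl u^\nu=g$ on $\Gamma$. For fixed $\nu$, the usual planar energy estimate shows that the solution of this problem is unique in $C_tL^2\cap L^2_tH^1$, and that it depends continuously on $(u_0,f_b,g)$ in the $L^2$ norms.

Approximate $u_0$ in $H^1_\sigma$ by fields with vorticity in $C_c^\infty(\Omega)$. Approximate $f_b$ in $L^2_tH^1$ and $g$ in $L^2(\Gamma_T)$ by smooth functions that vanish near $t=0$. For such data the solution is smooth, by the classical argument for prescribed wall vorticity (cf.\ \cite[Ch.~1, \S6.9]{L}): $\omega$ solves a parabolic Dirichlet problem with compatible data, it is bounded by the maximum principle, and parabolic regularity applies. Both conclusions pass to the limit, so we may assume that $u^\nu$ is smooth.

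Fix $t$, write $N=N(t)$, and let $\delta=\nu/(\Lambda N)$, where $\Lambda=\Lambda(\Omega)\ge1$ will be large. Put $\rho=1-(1-z/\delta)_+^2\in C^{1,1}$. On $\Gamma$ we have $\rho=0$ and $\partial_n\rho=-2/\delta$. Outside $\Omega_\delta$ we have $\rho=1$. In $\Omega_\delta$, for $\Lambda$ large,
\[
\rho\ge z/\delta,\qquad\nabla\rho=2\delta^{-1}(1-z/\delta)\nabla z,\qquad\Delta\rho\le-\delta^{-2}.
\]
Define
\begin{equation}\label{ZD}
Z=\int_\Omega\rho\,\omega^2,\qquad\mathcal D=\int_\Omega\rho|\nabla\omega|^2+\delta^{-2}\int_{\Omega_\delta}\omega^2 .
\end{equation}
Multiplying the vorticity equation by $2\rho\omega$ gives
\[
Z'+\nu\mathcal D\le\frac2\delta\int_{\Omega_\delta}\omega^2|u^\nu\cdot\nabla z|+\frac{2\nu}\delta\|g\|_\Gamma^2+2\|\curl f_b\|Z^{1/2}.
\]
By Lemma \ref{lem:layer} in the appendix, the first term on the right is at most $C_0\delta(Z^{1/2}+\|u^\nu\|)\mathcal D$, with $C_0=C_0(\Omega)$. Thus, on any initial subinterval of $[0,t]$ on which
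\begin{equation}\label{boot}
C_0(Z^{1/2}+\|u^\nu\|)\le\Lambda N/2,
\end{equation}
this term is at most $\nu\mathcal D/2$. Integration then gives
\[
Z+\frac\nu2\int\mathcal D\le N^2+2\Lambda N^2+2N\sup Z^{1/2},\qquad\text{and hence}\qquad Z+\frac\nu2\int\mathcal D\le10\Lambda N^2 .
\]
Choose $\Lambda$ so that $C_0(\sqrt{10\Lambda}+1)<\Lambda/2$. By continuity, \eqref{boot} holds on all of $[0,t]$. Consequently $Z\le CN^2$ there, and
\[
\int_0^t\!\!\int_{\Omega_\delta}\omega^2\le\delta^2\int_0^t\mathcal D\le20\nu/\Lambda .
\]
Since $\|u^\nu\|_{H^1}\le C(\|\omega\|+\|u^\nu\|)$, this proves \eqref{enstrophy}. The last assertion follows from the decomposition in Lemma \ref{lem:layer}, because $\delta Z^{1/2}\le C\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}: Global Solutions}

\begin{proof}
\textbf{Step 1: Existence.}
Use Galerkin's method with a basis that is orthonormal in $L^2_\sigma$ and orthogonal in $H^3_\sigma$. The approximate problem is an ordinary differential equation with memory. Suppose that two bounded coefficient paths agree up to time $t_0$. By \eqref{lip}, the time integrals of their wall terms differ on $[t_0,t_0+\eta]$ by at most $C\eta$ times their uniform distance. Hence Picard iteration continues the solution as long as it is bounded.

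The approximations satisfy \eqref{energy}, so they are global and obey the bound of Lemma \ref{lem:energy}. By \eqref{gain}, their time derivatives are bounded in $L^2(0,T;(H^3_\sigma)')$. For every $T$, a diagonal subsequence therefore converges in $C_w([0,T];L^2)$, weakly in $L^2_tH^1$, and strongly in $L^2_tL^2$. By \eqref{korn} the traces converge strongly in $L^2(\Gamma_T)$, and then so do the wall stresses. Thus \eqref{weak} and \eqref{energy} pass to the limit.

\step{Step 2: Uniqueness for $d=2$.}
By Ladyzhenskaya's inequality, weak solutions have time derivative in $L^2(0,T;(H^1_\sigma)')$. So they are continuous in $L^2$, and the equation for a difference $w=u_1-u_2$ may be tested with $w$. Put $A(x)=1+|u_1(\cdot,x)|_T+|u_2(\cdot,x)|_T$, which belongs to $L^2(\Gamma)$. By \eqref{lip},
\[
\frac12\|w(t)\|^2+2\nu\int_0^t\|D(w)\|^2\le C\int_0^t\|\nabla u_1\|\|w\|\|w\|_{H^1}+C_*\|A\|_\Gamma\int_0^t\|w\|_{L^4(\Gamma)}^2 .
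\]
The trace map $H^1\to L^4(\Gamma)$ is compact, so $\|w\|_{L^4(\Gamma)}^2\le\epsilon\|w\|_{H^1}^2+C_\epsilon\|w\|^2$ for every $\epsilon>0$. Now \eqref{korn} and Gr\"onwall's inequality give $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H1}: Laminar Dissipation}

\begin{proof}
Here constants may depend on $\beta_0$.

\step{Step 1: Sufficiency.}
Let $A(t)=\int_0^t\|u^\nu\|_{H^1}$. By \eqref{gain}, \eqref{korn} and Lemma \ref{lem:energy},
\[
N(t)\le C(1+\|u^\nu\|_{\Gamma_t}^2)\le C(1+A(t)).
\]
Hence \eqref{enstrophy} gives $A(t)-A(t')\le C_1(t-t')A(t)+C$. If $t-t'\le1/(2C_1)$, then $A(t)\le2A(t')+C$. After a number of steps independent of $\nu$ we obtain $A(T)\le C$, so $N(T)\le C$. The bounds on $\diss$ and $\fric$ follow from \eqref{enstrophy} and \eqref{fdef}.

By \eqref{weak}, the family $u^\nu$ is equicontinuous with values in $(H^3_\sigma)'$. By Lemma \ref{lem:vort}, its values lie within distance $C\nu$ of a fixed compact subset of $L^2$. So a subsequence converges in $C([0,T];L^2)$. The viscous and wall terms in \eqref{weak} are $O(\nu)$, and the limit solves the Euler equations.

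\step{Step 2: Necessity.}
Suppose that $\Rey\,\diss$ is bounded along a sequence $\nu\to0$. A subsequence converges in $C_w([0,T];L^2)$, and strongly in $L^2_tL^2$, to a weak Euler solution $u\in L^2(0,T;H^1_\sigma)$ with $u(0)=u_0$. Both $\nabla u$ and $\omega=\curl u$ are in $L^2_tL^2$. The commutator lemma of DiPerna and Lions \cite{DiL} therefore gives
\[
\partial_t\Phi(\omega)+\nabla\cdot(u\,\Phi(\omega))=\Phi'(\omega)\curl f_b\quad\text{in }\mathcal D'((0,T)\times\Omega),\qquad\Phi(y)=\frac{y^2}{1+y^2/k}.
\]
Test in space with $\min\{1,(z/\delta-1)_+\}$. Since $u\cdot\nabla z$ vanishes on $\Gamma$, the flux term is at most $k\delta^{-1}\|u\cdot\nabla z\|_{L^1(\Omega_{2\delta})}\le Ck\delta^{1/2}\|u\|_{H^1}$. Let $\delta\to0$. As $|\Phi'|\le2\sqrt\Phi$, the values of $(\int_\Omega\Phi(\omega))^{1/2}$ at almost every pair of times differ by at most $\int_0^T\|\curl f_b\|$. Letting $k\to\infty$ gives $u\in L^\infty(0,T;H^1)$. By weak continuity, $u_0\in H^1$.
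\end{proof}

\section{Sharp inviscid limit and drag laws}

A \emph{strong Euler solution} is a field $u\in C^1([0,T]\times\overline\Omega)\cap L^\infty(0,T;H^2_\sigma)$ with
\[
\partial_tu+u\cdot\nabla u=-\nabla p+f_b,\qquad u(0)=u_0 .
\]
For $u_0\in H^3_\sigma$ and smooth $f_b$, it is classical that one exists for all $T$ if $d=2$ and for small $T$ if $d=3$. Recall the definition \eqref{rho} of $\varrho$.

\begin{thm}[Inviscid Limit]\label{thm:rate}
Let $d\in\{2,3\}$, let $u$ be a strong Euler solution, and let $u^\nu$ be any weak solution with the same data.
\begin{enumerate}
\item[(a)] For all values of the parameters,
\[
\sup_{[0,T]}\|u^\nu-u\|^2+\nu\int_0^T\|u^\nu-u\|_{H^1}^2+\Big|\diss-\nu\fint_0^T\!\!\fint_\Omega|\nabla u|^2\Big|\le C\varrho^2,\qquad|\fric|\le C\beta\nu .
\]
\item[(b)] Fix $a,b,\Wi$ and the initial state of the polymers, and allow constants to depend on them. Then
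\[
\Rey\,\fric=\fint_0^T\!\!\fint_\Gamma(2\kappa u-\F[u])+O(\Rey^{-1/2}).
\]
Let $R=\F[u]+(2D(u)n)_\tau\in L^2(\Gamma_T)$. If $R=0$, then $\sup_{[0,T]}\|u^\nu-u\|\le C\Rey^{-1}$. Otherwise, for all large $\Rey$,
\[
c\,\Rey^{-3/4}\le\|u^\nu-u\|_{L^2(0,T;L^2)}\le C\,\Rey^{-3/4}.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Optimality in $\beta$]\label{thm:sharp}
Let $\Omega$ be the unit disk, $f_b=0$ and $u=u_0=x^\perp$. Consider \textup{(H)} with $\Wi=1$, $1\le a\le\Rey^{1/2}$ and $b>0$. Suppose that either
\begin{enumerate}
\item[(i)] $s_0=bu_0$, or
\item[(ii)] $s_0$ is the prepared stress and $\beta\le\Rey^{1/2}$.
\end{enumerate}
There are $c>0$ and $\Rey_0$, depending only on $T$, such that for $\Rey\ge\Rey_0$
\[
\sup_{[0,T]}\|u^\nu-u\|\ge c\varrho,\qquad\diss\ge c\varrho^2 .
\]
\end{thm}

\begin{rem}[The critical scale]\label{rem:critical}
Both choices satisfy $(A_2)$ with $K=2$. In (i) the polymers start in the steady state that corresponds to the initial slip velocity. Fix $\alpha\ge2$ and $\St$, take $\Wi=1$, and let $\Rey\to\infty$. Then $\beta\sim\Rey$ and $\varrho\sim1$. So convergence in $C([0,T];L^2)$ fails, and the dissipation does not tend to zero. The proof locates this failure at times of order $\Rey^{-1/3}$.

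The stress in (i) is also the prepared stress of the velocity $u_0+(a+b)h\chi(z/h)\tau$, with $\chi$ as in \eqref{kato} below. This velocity tends to $u_0$ in $H^1$ as $h\to0$. For circular flows the problem is linear and stable in the energy norm. Hence the failure also occurs in the convention of \cite{DL}, for smooth initial velocities that converge in $H^1$.
\end{rem}

Both lower bounds use Kato's corrector \cite{K} as a test function. Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=0$ and $\chi'(0)=1$. Given a smooth tangential field $\varphi$ on $[0,T]\times\Gamma$, extend it smoothly to $\Omega$, and for small $h>0$ set
\begin{equation}\label{kato}
\phi_i=\sum_j\partial_j\big(h\chi(z/h)(\varphi_i\partial_jz-\varphi_j\partial_iz)\big).
\end{equation}
Then $\phi$ is divergence free, equals $\varphi$ on $\Gamma$, and vanishes outside $\Omega_h$. Since $|u\cdot\nabla z|\le Cz$,
\begin{equation}\label{katobd}
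|\phi|+|\partial_t\phi|+|u\cdot\nabla\phi|+h|\nabla\phi|\le C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $w=u^\nu-u$, $R^\nu=\F[u^\nu]+(2D(u)n)_\tau$, and
\[
E(t)=\|w(t)\|^2+\nu\int_0^t\|w\|_{H^1}^2 .
\]

\step{Step 1: Convergence.}
Combine \eqref{energy}, \eqref{weak} with $\phi=u$, and the Euler equation multiplied by $w$. Integrating $D(u):D(w)$ by parts, we obtain
\[
\frac12\|w(t)\|^2+2\nu\int_0^t\|D(w)\|^2\le\int_0^t\!\!\int_\Omega w\cdot(\nu\Delta u-w\cdot\nabla u)-\nu\int_{\Gamma_t}R^\nu\cdot w .
\]
By \eqref{korn} it follows that, for every $\epsilon>0$,
\begin{gather}
E(t)\le C\int_0^t\|w\|^2+C\nu^2-2\nu\int_{\Gamma_t}R^\nu\cdot w,\label{rel}\\
\nu^{1/2}\|w\|_{\Gamma_t}^2\le\epsilon E(t)+C_\epsilon\int_0^t\|w\|^2 .\label{absorb}
\end{gather}
If $\beta\le\nu^{-1/2}$, then $\varrho=\beta\nu^{3/4}$, and \eqref{gain} gives
\[
-\nu\int_{\Gamma_t}R^\nu\cdot w\le C\beta\nu(1+\|w\|_{\Gamma_t})\|w\|_{\Gamma_t}\le C\varrho^2+C\nu^{1/2}\|w\|_{\Gamma_t}^2 .
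\]
If $\beta\ge\nu^{-1/2}$, then $\varrho^2=\beta\nu$. Write $\F[u^\nu]\cdot w=\F[u^\nu]\cdot u^\nu-\F[u^\nu]\cdot u$. Using \eqref{coercive} for the first term and Young's inequality for the second,
\[
-\nu\int_{\Gamma_t}R^\nu\cdot w\le-\frac{c\nu}{2\beta}\|\F[u^\nu]\|_{\Gamma_t}^2+C\varrho^2+C\nu\|w\|_{\Gamma_t}^2 .
\]
In both cases $\varrho\ge\nu^{3/4}$, so \eqref{rel}, \eqref{absorb} and Gr\"onwall's inequality yield
\begin{equation}\label{conv}
\sup_{[0,T]}E\le C\varrho^2,\qquad\|w\|_{\Gamma_T}\le C\nu^{-1/4}\varrho\le C\beta\nu^{1/2}.
\end{equation}

\step{Step 2: Drag and dissipation.}
We have $\|\F[u^\nu]\|_{\Gamma_T}\le C\beta$. In the first case this follows from \eqref{gain} and \eqref{conv}. In the second it follows by keeping the negative term above in \eqref{rel}. Thus \eqref{fdef} and \eqref{conv} give $|\fric|\le C\beta\nu$. Next,
\[
\|\nabla u^\nu\|^2-\|\nabla u\|^2=\|\nabla w\|^2-2\int_\Omega\Delta u\cdot w+2\int_\Gamma\partial_nu\cdot w .
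\]
Multiplied by $\nu$ and integrated in time, this is $O(\varrho^2+\nu^{3/4}\varrho)=O(\varrho^2)$. This proves (a).

\step{Step 3: A fixed wall law.}
At each point of $\Gamma$ use \eqref{lip} if $|w|_t\le1$, and \eqref{gain} otherwise. Since $u$ is bounded, this gives
\begin{equation}\label{Rconv}
\|R^\nu-R\|_{\Gamma_t}=\|\F[u^\nu]-\F[u]\|_{\Gamma_t}\le C\|w\|_{\Gamma_t}\le C\nu^{1/2}.
\end{equation}
The expansion of $\fric$ follows from \eqref{fdef}. If $R=0$, the last term of \eqref{rel} is at most $C\nu\|w\|_{\Gamma_t}^2$, and therefore $E\le C\nu^2$.

\step{Step 4: The lower bound.}
Let $R\ne0$. Choose a smooth tangential $\varphi$, compactly supported in $(0,T)\times\Gamma$, with $\int_{\Gamma_T}R\cdot\varphi=2$. By \eqref{Rconv}, $\int_{\Gamma_T}R^\nu\cdot\varphi\ge1$ for small $\nu$. Test the viscous and inviscid equations with \eqref{kato} and subtract:
\[
\nu\int_{\Gamma_T}R^\nu\cdot\varphi=\int_0^T\!\!\int_\Omega\Big(w\cdot(\partial_t\phi+u\cdot\nabla\phi+w\cdot\nabla\phi)+\phi\cdot(\nu\Delta u-w\cdot\nabla u)-2\nu D(w):D(\phi)\Big).
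\]
Let $Y=\|w\|_{L^2_tL^2}$. By \eqref{conv}, $\|\nabla w\|_{L^2_tL^2}\le C\nu^{1/4}$. With \eqref{katobd} we obtain
\[
\nu\le C\big(h^{1/2}Y+h^{-1}Y^2+\nu h^{1/2}+\nu^{5/4}h^{-1/2}\big).
\]
Take $h=L\nu^{1/2}$. If $L$ is large and then $\nu$ is small, the last two terms contribute at most $\nu/2$. Hence $\frac12\le C\big(L^{1/2}\nu^{-3/4}Y+L^{-1}(\nu^{-3/4}Y)^2\big)$, and $Y\ge c\nu^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Step 1: Reduction.}
By uniqueness, $u^\nu$ is invariant under rotations. Being divergence free and tangent to $\Gamma$, it is a circular flow, and its nonlinear term is a gradient. Since $D(u)=0$ and $u=\tau$ on $\Gamma$, the field $w=u^\nu-u$ solves the Stokes equations with $w(0)=0$ and wall stress
\[
\F[u^\nu]=(a+b)\vartheta(t)\tau+\F_0[w],\qquad\F_0[w]=aw+b\int_0^te^{-(t-t')}w(t')\,dt' .
\]
Here $\vartheta=1$ in case (i). In case (ii), $s_0=-a\tau$ and $\vartheta=1-e^{-t}$. In both cases $\vartheta$ is nonnegative, nondecreasing and concave. For a small $\epsilon\le\min\{1,T\}$ put
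\[
t_*=\epsilon\min\{1,(\beta^2\nu)^{-1/3}\},\qquad\ell=(\nu t_*)^{1/2},\qquad B=(a+b)\vartheta(t_*).
\]
In Step 2 the constants do not depend on $\epsilon$.

\step{Step 2: The wall stress persists until $t_*$.}
Let
\[
E_*=\sup_{[0,t_*]}\|w\|^2+\nu\int_0^{t_*}\|w\|_{H^1}^2,\qquad I=\int_{\Gamma_{t_*}}|w| .
\]
By \eqref{Hid}, $\int_0^tw\cdot\F_0[w]\ge0$. So the energy identity for $w$ and \eqref{korn} give $E_*\le C\nu BI$. By \eqref{korn} and H\"older's inequality, $I\le C\nu^{-1/4}t_*^{3/4}E_*^{1/2}$. Therefore
\begin{equation}\label{Estar}
E_*^{1/2}\le CB\ell^{3/2},\qquad I\le CB\ell t_* .
\end{equation}
Our choice of $t_*$ gives $(a+bt_*)\ell\le\epsilon^{1/2}+\epsilon^{3/2}$. Hence
\[
\int_{\Gamma_{t_*}}|\F_0[w]|\le(a+bt_*)I\le C\epsilon^{1/2}Bt_* .
\]
By concavity, $\int_0^{t_*}\vartheta\ge t_*\vartheta(t_*)/2$. As $|\Gamma|=2\pi$, we can fix $\epsilon$ so small that $\int_{\Gamma_{t_*}}\F[u^\nu]\cdot\tau\ge Bt_*$.

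\step{Step 3: Conclusion.}
Test the equation for $w$ on $[0,t_*]$ with \eqref{kato}, taking $\varphi=\tau$ and $h=L\ell$. For fixed $L$ this is allowed when $\nu$ is small. Since $\nu Bt_*=B\ell^2$, division by $\ell^{1/2}$ gives
\[
B\ell^{3/2}\le CL^{1/2}\|w(t_*)\|+CL^{-1/2}\Big(\nu\int_0^{t_*}\|D(w)\|^2\Big)^{1/2}.
\]
By \eqref{Estar}, the second term on the right can be absorbed if $L$ is large, and the first if $L$ is small. Consequently
\[
\|w(t_*)\|\ge cB\ell^{3/2},\qquad\nu\int_0^{t_*}\|D(w)\|^2\ge cB^2\ell^3 .
\]
In case (ii), $t_*=\epsilon$. So $B\ge c\beta$ in both cases, and
\[
B\ell^{3/2}\ge c\beta\nu^{3/4}\min\{1,(\beta^2\nu)^{-1/4}\}=c\varrho .
\]
It remains to note that $|\nabla u^\nu|\ge|D(u^\nu)|=|D(w)|$.
\end{proof}

\section{Poiseuille's law for infinite-time averages}

So far $T$ has been fixed as $\Rey\to\infty$. Friction factors in pipes are measured in the opposite order, by first averaging over long times. In that regime we need no Euler solution and no regularity.

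Let $\Omega=\mathbb T\times S$ be as in Theorem \ref{thm:exist}, and let $f_b=\Pi e_1$ with a constant $\Pi>0$. Define the bulk velocity $V_T=\fint_0^T\fint_\Omega u^\nu_1$. Put $\beta_+=a+m_2b$. Put $\beta_-=a+b$ for (H) and $\beta_-=a$ for (K). Let $\Phi$ solve
\[
-\Delta\Phi=1\ \text{ in }S,\qquad\partial_n\Phi+\beta_-\Phi=0\ \text{ on }\partial S .
\]

\begin{thm}[Friction Law]\label{thm:pipe}
For every $\nu$, every $\Pi>0$ and every global weak solution,
\begin{equation}\label{pipe}
\frac\Pi\nu\,\frac{|S|}{\beta_+|\partial S|}\le\liminf_{T\to\infty}V_T\le\limsup_{T\to\infty}V_T\le\frac\Pi\nu\fint_S\Phi .
\end{equation}
In particular, let $S$ be a disk of unit diameter, let $V$ be a limit point of $V_T$, and set $f_D=2\Pi/V^2$ and $\Rey_b=V/\nu$. Then
\[
\frac{64}{1+8/\beta_-}\le f_D\,\Rey_b\le8\beta_+ .
\]
\end{thm}

\begin{rem}
For (H), the lower bound on $f_D$ is attained by the laminar flow $u^\nu=(\Pi/\nu)\Phi e_1$ with $s=bu^\nu$. The upper bound is the friction factor of a plug that slides along the wall with speed $V$.
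\end{rem}

\begin{proof}
Error terms refer to $T\to\infty$ with everything else fixed. Let $\bar u_T\in H^1(S)$ be the average of $u_1^\nu$ over $(0,T)\times\mathbb T$, and put
\[
W_T=\frac1{T|\mathbb T|}\int_{\Gamma_T}\F[u^\nu]\cdot u^\nu .
\]
For $j\ge2$, the average of $2D_{1j}(u^\nu)$ over $(0,T)\times\mathbb T$ is $\partial_j\bar u_T$. So \eqref{energy} and Jensen's inequality give
\begin{equation}\label{pipeenergy}
\frac{\|u^\nu(T)\|^2}{2T|\mathbb T|}+\nu\int_S|\nabla\bar u_T|^2+\nu W_T\le\Pi\int_S\bar u_T+o(1),\qquad\int_S\bar u_T=|S|V_T .
\end{equation}

\step{Step 1: Upper bound on the velocity.}
We claim that
\[
W_T\ge(\beta_--o(1))\int_{\partial S}\bar u_T^2-o(1).
\]
For (K) this follows from \eqref{passive} and Jensen's inequality. For (H), integrate the equation in time and use the Cauchy--Schwarz inequality and \eqref{Hid}:
\[
\Big|b\int_0^Tv+\Wi\,s_0\Big|^2=\Big|\int_0^Ts+\Wi\,s(T)\Big|^2\le(T+2\Wi)\Big(b\int_0^Tv\cdot s+\tfrac12\Wi|s_0|^2\Big).
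\]
Thus $\fint_0^Tv\cdot s\ge(b-o(1))\,|\fint_0^Tv|^2-o(1)$, uniformly on $\Gamma$, and the claim follows.

Let $Q(\psi)=\int_S|\nabla\psi|^2+\beta_-\int_{\partial S}\psi^2$, which is coercive on $H^1(S)$. By the claim and \eqref{pipeenergy}, $\bar u_T$ is bounded in $H^1(S)$, and
\[
\|u^\nu(T)\|^2=O(T),\qquad\nu Q(\bar u_T)\le\Pi\int_S\bar u_T+o(1).
\]
The function $\Phi$ represents $\psi\mapsto\int_S\psi$ in the inner product defined by $Q$. Hence $(\int_S\psi)^2\le Q(\psi)\int_S\Phi$. Taking $\psi=\bar u_T$ gives the last inequality of \eqref{pipe}.

\step{Step 2: Lower bound on the velocity.}
Take $\phi=e_1$ in \eqref{weak}. Since $\|u^\nu(T)\|=O(T^{1/2})$,
\[
\frac\nu{T|\mathbb T|}\int_{\Gamma_T}\F[u^\nu]\cdot e_1=\Pi|S|+o(1).
\]
By \eqref{passive2} and the Cauchy--Schwarz inequality,
\[
W_T\ge\frac{\Pi^2|S|^2}{\nu^2\beta_+|\partial S|}-o(1).
\]
Inserting this in \eqref{pipeenergy} proves the first inequality of \eqref{pipe}. For the disk of unit diameter, $|S|/|\partial S|=1/4$ and $\fint_S\Phi=\frac1{32}+\frac1{4\beta_-}$.
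\end{proof}

\section{Discussion}

The upper bounds on drag and dissipation use only the inequalities of Proposition \ref{prop:wall}. The central one says that the work done on the polymer layer controls the square of its stress. It holds for nonlinear springs because the wall-normal extension of a chain has a second moment that is bounded independently of the shear. No macroscopic closure is needed.

Several questions remain open.
\begin{enumerate}
\item For $\beta\gg\Rey^{1/2}$ our examples use stretched polymers. We do not know whether \eqref{rho} is optimal in that range for a fixed smooth velocity with the prepared stress, nor whether the inviscid limit then holds at $\beta\sim\Rey$. The latter is the analogue of the open problem for critical Navier slip.
\item The law $\diss=O(\Rey^{-1})$ is proved for $H^1$ data and bounded $\beta$, and for smooth data and $\beta=O(\Rey^{1/4})$. We have not reached both endpoints at once.
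\item We do not know whether turbulent solutions approach the upper friction bound of Theorem \ref{thm:pipe}.
\end{enumerate}
We make no claim about uniqueness or regularity of weak solutions in three dimensions.

\appendix

\section{Inequalities in a thin layer}

\begin{lemma}\label{lem:layer}
Let $\Omega\subset\R^2$, let $u\in H^1_\sigma$ be smooth, let $\omega=\curl u$, and define $Z$ and $\mathcal D$ by \eqref{ZD}. For $\delta\le\delta_0(\Omega)$ there is $\tilde u\in H^1_\sigma$ such that
\[
\|u-\tilde u\|\le C\delta Z^{1/2},\qquad\|\tilde u\|_{H^1}\le C(Z^{1/2}+\|u\|).
\]
Moreover,
\[
\|u\cdot\nabla z\|_{L^2(\Omega_\delta)}\le C\delta(Z^{1/2}+\|u\|),\qquad\|\omega\|_{L^4(\Omega_\delta)}^2\le C\delta\,\mathcal D .
\]
The constants depend only on $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi\in H^1_0\cap H^2$ solve $\Delta\psi=\omega\mathbf 1_{\Omega_\delta}$. In $\Omega_\delta$ we have $z^2\le\delta^2\rho$. By Hardy's inequality,
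\[
\|\nabla\psi\|^2\le\|z\omega\|_{L^2(\Omega_\delta)}\|\psi/z\|\le C\delta Z^{1/2}\|\nabla\psi\| .
\]
Put $\tilde u=u-\nabla^\perp\psi$. Its vorticity is $\omega\mathbf 1_{\Omega\setminus\Omega_\delta}$, whose $L^2$ norm is at most $Z^{1/2}$. This proves the first two bounds. Since $\tilde u\cdot\nabla z$ vanishes on $\Gamma$, Poincar\'e's inequality in the layer gives $\|\tilde u\cdot\nabla z\|_{L^2(\Omega_\delta)}\le C\delta\|\tilde u\|_{H^1}$. The third bound follows.

The fourth is an inequality of Hardy--Sobolev--Maz'ya type. Let $q$ be smooth on the closed unit square, with coordinates $(x,y)$, and put $I=\int(y|\nabla q|^2+q^2)$. Rotate the square about the side $y=0$. Sobolev's inequality on the resulting solid cylinder gives $\int yq^4\le CI^2$ and $\int yq^6\le CI^3$. Integrating $\partial_y(y(1-y)q^4)$ over the square, we find
\[
\int q^4=2\int yq^4-4\int y(1-y)q^3\partial_yq\le CI^2 .
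\]
Divide $\Omega_\delta$, in boundary normal coordinates, into boxes with sides comparable to $\delta$. On each box $\mathcal B$ the rescaled inequality reads
\[
\|\omega\|_{L^4(\mathcal B)}^2\le C\delta\int_{\mathcal B}\Big(\frac z\delta|\nabla\omega|^2+\delta^{-2}\omega^2\Big).
\]
Sum over the boxes, using $\|\omega\|_{L^4(\Omega_\delta)}^2\le\sum_{\mathcal B}\|\omega\|_{L^4(\mathcal B)}^2$ and $z/\delta\le\rho$.
\end{proof}

\end{document}
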